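# Probabilistic inclusion logic is additive fixed-point logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hannula and Virtema characterised probabilistic inclusion logic by a fragment of existential second-order logic with additive real arithmetic, and showed that it captures polynomial time on ordered structures. We determine its expressive power in the absence of an order. On all finite structures, its sentences define exactly the properties definable in fixed-point logic with addition, summation and comparison. This logic has no quantifiers over numbers, no multiplication and no linear programming operator. The main ingredient is a polynomial-time algorithm for linear feasibility over the reals in which one factor of every multiplication is an input coefficient. We also show that the characterisation fails if multiplication is admitted, and that it does not extend to open formulae.

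## 1. Introduction

*Team semantics* evaluates formulae on sets of assignments, so that dependencies between variables can serve as atoms of a logic. One of its central results concerns *inclusion logic* $\mathrm{FO}(\subseteq)$. Galliani and Hella [10] proved that, on finite structures, its sentences have the expressive power of least fixed-point logic $\mathrm{LFP}$. Their theorem needs no order. That $\mathrm{FO}(\subseteq)$ captures $\mathsf P$ on ordered structures is a corollary.

*Probabilistic team semantics* [7] replaces sets of assignments with probability distributions. The counterpart of inclusion logic is *probabilistic inclusion logic* $\mathrm{FO}(\approx)$, whose atoms say that two tuples of variables have the same distribution. Hannula and Virtema [16] showed that $\mathrm{FO}(\approx)$ is equivalent to a fragment of additive existential second-order logic whose sentences are, in effect, linear programs. They proved that it captures $\mathsf P$ on ordered structures, and $\mathsf{NP}$ once dependence atoms are added. They also remarked that linear programming appears to take over the role that fixed points play for $\mathrm{FO}(\subseteq)$.

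Linear programming on unordered structures has mostly been compared with *fixed-point logic with counting* ($\mathrm{FPC}$). Anderson, Dawar and Holm [2] defined linear feasibility in $\mathrm{FPC}$, which yields $\mathrm{FO}(\approx)\le\mathrm{FPC}$. Atserias, Dawar and Ochremiak [3] matched symmetric linear programs with non-uniform $\mathrm{FPC}$. Grädel, Grohe, Pago and Pakusa [11] characterised $\mathrm{FPC}$ by an algebraic proof system, under reductions that use a number sort. None of this characterises $\mathrm{FO}(\approx)$, which is uniform and has no number sort.

*Metafinite model theory* [12] offers another kind of fixed-point logic, in which numbers occur only as values of functions; see [14] for a recent treatment. Solving linear programs in such a logic is hard. The number of steps of an induction is bounded by the number of orbits of tuples, and this can be arbitrarily small compared with the bit length of the coefficients. Weakly polynomial algorithms are therefore of no direct use.

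OpenAI [21] recently gave a strongly polynomial algorithm for linear programming, building on work of Soleymani and Farina [27]. Li, Tang and Fang [18] reduced its running time. These algorithms may multiply and divide freely, and their stated bounds on operations and bit lengths do not limit the degrees of the values they compute. Degrees matter here, because unrestricted multiplication leads out of $\mathrm{FO}(\approx)$ (Proposition 16).

**Our contribution.** We prove that sentences of $\mathrm{FO}(\approx)$ and *additive fixed-point logic* have the same expressive power on all finite structures (Theorem 11). This is the probabilistic analogue of the theorem of Galliani and Hella. It removes the order from the capturing theorem of [16], and it shows that fixed points suffice after all.

For the proof we decide linear feasibility over the reals in polynomial time without ever multiplying two computed values (Theorem 4). As far as we know, this was open even in the more liberal weak model of Koiran [17], where only polynomial degrees and coefficient lengths are required.

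We take three things from [21], following the accounts in [8, 18]: the formulation of the problem as a choice between two orthogonal subspaces, a counting argument for minors, and the *price search*. The new part of the algorithm replaces their lattice-based calibration of minors with a procedure of rounding, correction by counterexamples, and voting. The appendix proves the case of the price search that we use, so no proof below depends on these preprints.

## 2. Additive fixed-point logic

Structures are finite and relational. As in [16], they have at least two elements. We write $A$ for the domain, $n$ for its size, and $\log$ for the binary logarithm.

**Definition 1 (Syntax).** Formulae $\phi$ and terms $\theta$ are given by
$$\phi::=x=y\mid R(\vec x)\mid \theta\le\theta\mid\neg\phi\mid\phi\wedge\phi\mid\exists x\phi,$$
$$\theta::=0\mid 1\mid F(\vec x)\mid\theta+\theta\mid\theta-\theta\mid \mathrm{SUM}_{\vec x:\phi}\,\theta .$$
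Here $F$ denotes a function from tuples of elements to numbers. The last term sums $\theta$ over the values of $\vec x$ that satisfy $\phi$. The tuple $\vec x$ may be empty, so definitions by cases are available.

**Definition 2 (Programs).** A *program* of $\mathrm{FP}[+,\mathrm{SUM}]$ consists of

- finitely many new relation symbols $R$, each with a rule $R(\vec x)\leftarrow\phi_R$;
- finitely many function symbols $F$, each with a rule $F(\vec x)\leftarrow\theta_F$;
- an output sentence $\omega$.

In the initial state the new relations are empty and the functions are zero. A *step* evaluates all rules in the current state, adds the tuples satisfying $\phi_R$ to $R$, and replaces $F$ with $\theta_F$. The *final state* is the first state from which a step would add no tuple. The program accepts if $\omega$ holds in the final state.

This is the logic $\mathsf{IFP(SUM)}$ of [14] in its variant with overwriting, with multiplication and division removed. All values are integers. Programs can be run in sequence: a nullary relation records that the first program has finished, freezes its symbols, and enables the rules of the second.

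**Definition 3 (Scalar machines).** A *scalar machine* is a deterministic Turing machine that also has real inputs $c_1,c_2,\dots$ and real registers $r_0,r_1,\dots$. Initially $r_0=1$ and all other registers are zero. In one step it can execute $r_a:=r_b\pm r_c$ or $r_a:=c_j\cdot r_b$, or test whether $r_a>0$. The indices are given by head positions.

A scalar machine can multiply a register by an integer written in binary. It can also multiply a register by a minor of an input matrix in polynomial time, since the determinant has uniform algebraic branching programs of polynomial size [19].

## 3. Linear programming with scalar multiplication

This section proves the following theorem.

**Theorem 4.** *There is a scalar machine that decides whether a real system $B'x\le b$, $x\ge0$ has a solution, in time polynomial in the dimensions of $B'$.*

### 3.1. Minors

Let $B=[B'\mid -b]$, and let $N$ be the number of its rows plus the number of its columns. Let $V_{+1}$ and $V_{-1}$ be the row spaces of
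$$G_{+1}=[-B^{T}\mid I]\qquad\text{and}\qquad G_{-1}=[I\mid B].$$
They are orthogonal complements in $\mathbb R^N$. By Farkas' lemma, exactly one of them contains a nonnegative vector that is positive in coordinate $N$. We call its index the *true side*. The system is solvable if and only if the true side is $+1$.

A *minor* will mean a minor of $B$ up to sign, including the empty minor $1$. All nonzero minors of $G_{\pm1}$ are of this form. A *circuit* of a subspace is a nonzero vector of minimal support. We use two standard facts.

- Every vector of a subspace is a sum of circuits that *conform* to it, that is, agree with it in sign wherever they are nonzero.
- Every circuit of $V_h$ can be scaled so that its nonzero entries are minors.

A *short number* is an expression $\frac18\big(z+z'\log N+\sum_k z_k\log|\mu_k|\big)$, where the $\mu_k$ are nonzero minors and the integer coefficients are written in unary. A scalar machine can compare a short number with the logarithm of a positive rational in polynomial time, because this amounts to comparing two products of minors and integers. The algorithm accesses its input only through such comparisons and the signs of minors.

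The next lemma is a variant of the counting argument of [21] (see [18, Section 4.2]). Radzik [24] uses a similar bound for linear forms.

**Lemma 5.** *There is a polynomial $P$ with the following property. Let $\lambda_j=\big|\log|f_j/g_j|\big|$ for $1\le j\le L$, where each $f_j$ and $g_j$ is a product of two nonzero minors and a factor $1$ or $N$. If $\lambda_1\ge\frac12$ and $\lambda_{j+1}\ge2\lambda_j$ for all $j<L$, then $L\le P(N)$.*

*Proof.* Regard $f_j,g_j$ as integer polynomials in the at most $N^2$ entries of $B$. Their degree is at most $2N$, and the absolute values of their coefficients sum to at most $2^{3N^2}$. Choose $m$, polynomial in $N$, with
$$2^m>(2Nm+1)^{N^2}(3N^2m+m+2).$$
Suppose that $L>2m$, and let $T$ consist of the last $m$ indices. Then $\lambda_j\ge m+1$ for $j\in T$. For $I\subseteq T$ put $Q_I=\prod_{j\in I}f_j\prod_{j\in T\setminus I}g_j$.

There are $2^{2^m}$ families of subsets of $T$. The sum of the $Q_I$ over a family has at most $(2Nm+1)^{N^2}$ monomials, with coefficients bounded by $2^{3N^2m+m}$. So two families have the same sum, and there is a nontrivial identity $\sum_I\varepsilon_IQ_I=0$ with $\varepsilon_I\in\{0,\pm1\}$.

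Evaluate it at $B$. For $I\ne I'$, the difference $\log|Q_I|-\log|Q_{I'}|$ is a nonempty signed sum of distinct terms $\lambda_j$. As these terms double, it has absolute value at least $m+1$. The largest term of the identity therefore exceeds all the others together, a contradiction. ∎

### 3.2. Clauses and prices

A *clause at* $i\in[N]$ consists of a set $J\subseteq[N]\setminus\{i\}$ and real weights $(w_j)_{j\in J}$. A vector $u\in(\mathbb R\cup\{-\infty\})^N$ *satisfies* it if $u_i\le\max_{j\in J}(w_j+u_j)$, and otherwise *violates* it. We view the clause as a set of arcs $i\to j$ of weight $w_j$. If $u$ satisfies the clause, $u_i$ is finite, and $p\in\mathbb R^N$ violates the clause, then
$$u_i-p_i<u_j-p_j\quad\text{for some }j.\tag{1}$$

A *solution* of a set of clauses is a vector $u$ that satisfies them all and has $u_N>-\infty$. Suppose the weights are integers bounded by $W$ in absolute value. If there is a solution, then there is one with $u_N=1$ whose finite entries are integers bounded by $NW+1$. To see this, keep one satisfied arc of each clause at a finite coordinate, and solve the resulting difference constraints by shortest paths.

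A *refutation* consists of a set $I\ni N$ and one clause at each $i\in I$, such that all arcs stay in $I$ and all cycles have negative weight. A refutation has no solution, since following satisfied arcs from $N$ would lead to a cycle of nonnegative weight.

A *hypothesis* is a triple $(h,S,a)$ with $h\in\{\pm1\}$, $\emptyset\ne S\subseteq[N]$, and $a\colon S\to\mathbb Z\cap[-H,H]$. A *query* is a vector $p\in\mathbb Q^N$, and an *answer* is a vector $\xi\in\{\pm1\}^N$. The hypothesis is *consistent* with the answer if $\xi_i=h$ for every $i\in S$ that maximises $a_i-hp_i$.

**Theorem 6 (Price search, [21]).** *There is a deterministic query algorithm that runs in time polynomial in $N$ and $\log H$, whatever the answers, and returns $x\in\mathbb Z^N$ with the following property. If $(h,S,a)$ is consistent with all answers, then $hx_i\ge a_i$ for all $i\in S$.*

A proof is given in the appendix. The next lemma restates the consequence that mean-payoff games are solvable in polynomial time [8]; for their connection with clauses see [1].

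**Lemma 7.** *Every unsolvable finite set of clauses contains a refutation. For integer weights, one can be found in polynomial time.*

*Proof.* Take a minimal unsolvable subset. Suppose it has two clauses at $i$, and let $u,u'$ be solutions after omitting the first and the second, respectively. Both are finite at $i$, since otherwise they would satisfy the omitted clause too. Shift them so that $u_i=u_i'$. Then $\max(u,u')$ satisfies every clause, a contradiction. So there is at most one clause at each coordinate.

If a coordinate without a clause, or a cycle of nonnegative weight, is reachable from $N$, then there is a solution that is finite just on the path and the cycle. Hence the subset is a refutation.

It remains to decide solvability, for we can then delete clauses until the set is minimal. Multiply the weights by $N$. Run the price search, answering $\xi_i=-1$ exactly if $p$ violates some clause at $i$. By (1), a bounded integer solution with $u_N=1$ is a consistent hypothesis with $h=+1$.

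If instead there is a refutation, its cycles have weight at most $-N$. Longest paths for the weights $w_j+1$ then give bounded integers $(v_i)_{i\in I}$ with $v_i-v_j>w_j$ on all arcs. Shift them so that $v_N=-1$. If $i\in I$ maximises $p_i-v_i$, then $p$ violates the clause at $i$. Thus $(-1,I,-v)$ is consistent. In both cases the sign of $x_N$ gives the answer. ∎

We now pass to real weights. The method of Frank and Tardos [9] would replace them with integers, but it tests linear combinations with exponentially large coefficients. We guess integers instead and correct the guess when it fails.

**Lemma 8.** *Let $m_1,\dots,m_M$ be short numbers, called marks. Suppose a procedure takes $i\in[N]$ and a vector $p$ whose entries are sums of at most $N$ marks. It returns a side $h$ and a clause at $i$, with marks as weights, that is violated by $hp$; we say that the clause is filed under $h$. Then a scalar machine that calls this procedure finds, in polynomial time, a side $h$ and a refutation consisting of clauses filed under $h$.*

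*Proof.* Let $Z$ be the set of $z\in\mathbb N^M$ with $1\le\|z\|_1\le N$. Call $z\in Z$ a *counterexample* to a guess $\tilde m\in\mathbb Q^M$ if exactly one of $z\cdot m$ and $z\cdot\tilde m$ is negative. We show that, given $\tilde m$, we can find either a counterexample or the required refutation. Scale $\tilde m$ to be integral. The *copy* of a clause is obtained by replacing each weight $m_k$ with $\tilde m_k$.

Run the price search with $H=N\|\tilde m\|_\infty+1$. Given a query $\tilde p$, form the graph with an arc $i\to j$ of weight $m_k$ whenever $\tilde p_i-\tilde p_j\le\tilde m_k$. Every closed walk has nonnegative weight under $\tilde m$. So a negative closed walk with at most $N$ arcs is a counterexample. We search for one by dynamic programming, which compares only short numbers.

If there is none, let $p_i$ be the least weight of a walk from $i$ with at most $N$ arcs, the empty walk included. Then
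$$\tilde p_i-\tilde p_j\le\tilde m_k\quad\Longrightarrow\quad p_i-p_j\le m_k.\tag{2}$$
Call the procedure for $p$ and each $i$. If it files its clause under $h$, answer $\xi_i=-h$. By (2), $h\tilde p$ violates the copy of that clause.

When the search returns $x$, choose $h$ with $hx_N\le0$. Suppose the copies of the clauses filed under $h$ have a solution. By (1), a bounded integer solution with $u_N=1$ is then a consistent hypothesis of side $h$. This gives $hx_N\ge1$, a contradiction. Hence Lemma 7 finds a refutation among the copies. If the corresponding real clauses have a closed walk of nonnegative weight with at most $N$ arcs, that walk is a counterexample. Otherwise they form a refutation.

It remains to choose the guesses. Consider the following system in the unknown $y$, with one inequality for each $z\in Z$:
$$z\cdot y\ge1\ \text{ if }z\cdot m\ge0,\qquad z\cdot y\le-1\ \text{ if }z\cdot m<0.$$
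A large multiple of $m+\varepsilon\mathbf 1$ solves it, for small $\varepsilon>0$. So it has a solution of polynomial bit size [26, Chapter 10]. Every counterexample separates its guess from the cube of radius $1/(2N)$ around this solution. The central-cut ellipsoid method [15, Theorem 3.2.1] therefore produces guesses of polynomial size and receives only polynomially many counterexamples. ∎

### 3.3. Finding violated clauses

The cuts in the next lemma are of the kind used in rescaling algorithms such as [5]. We need them to come from circuits, so that their weights are determined by minors and do not inherit the complexity of $p$.

**Lemma 9.** *Given $i$ and a vector $p$ of short numbers, a scalar machine finds in polynomial time a side $h$ and a clause at $i$ such that*

1. *each weight has the form $\log(N|\mu/\mu'|)$ for nonzero minors $\mu,\mu'$;*
2. *$\log x$ satisfies the clause for every nonnegative $x\in V_h$;*
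3. *$hp_i-hp_j>w_j+2$ for all $j\in J$.*

*Proof.* Let $U_h=\{(2^{hp_j}y_j)_j: y\in V_{-h}\}$. The spaces $U_{+1}$ and $U_{-1}$ are orthogonal complements. For $Z\subseteq[N]$, let $U_h(Z)$ consist of the vectors of $U_h$ that vanish on $Z$. Write $y^-$ for the negative part of $y$, and put
$$g(y)=y_i-4N\|y^-\|_1,\qquad \nu_h(Z)=\max\{g(y):y\in U_h(Z),\ \|y\|_1\le1\}.$$
Both $g$ and $\|\cdot\|_1$ are additive on conforming sums. So a positive maximum is attained at a circuit.

*One of $\nu_{\pm1}(\emptyset)$ is at least $\delta=1/(16N^2)$.* Let $X$ be the box $e_i+[0,4N]^N+[-\delta,\delta]^N$, where $e_i$ is the unit vector. Then $\min_{x\in X}x\cdot y=g(y)-\delta\|y\|_1$. If $\nu_{+1}(\emptyset)\le\delta$, no $y\in U_{+1}$ is positive on all of $X$. By separation, $X$ contains some $x\in U_{-1}$. This vector has $g(x)\ge1-\delta-\frac14\ge\frac12$ and $\|x\|_1\le8N^2$. Hence $\nu_{-1}(\emptyset)\ge\delta$.

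*We can approximate $\nu_h(Z)$.* Apply Gaussian elimination to the rows of $G_{-h}$ in order. After pivot columns $j_1,\dots,j_{r-1}$ have been chosen, the $r$th reduced row is proportional to the vector whose $j$th entry is the minor of $G_{-h}$ with rows $1,\dots,r$ and columns $j_1,\dots,j_{r-1},j$.

If this row is nonzero somewhere in $Z$, pivot there and discard the row. Otherwise scale its $j$th entry by $2^{hp_j}$, pivot on an entry of largest absolute value, normalise that entry to $1$, and keep the row. The kept rows form a basis $E$ of $U_h(Z)$. Its entries lie in $[-1,1]$, and it is unit triangular on its pivot columns. Hence $\|\lambda\|_\infty\le2^N\|\lambda E\|_\infty$ for all $\lambda$.

The absolute value of each nonzero entry of $E$ is $2$ raised to a short number. Binary search thus gives a rational matrix $\hat E$ that agrees with $E$ to any polynomial number of bits. Maximising $g(\lambda\hat E)$ subject to $\|\lambda\|_\infty\le2^N$ and $\|\lambda\hat E\|_1\le1$ is a rational linear program of polynomial size, which we solve on the tapes. The function $g$ is positively homogeneous and $(4N+1)$-Lipschitz for $\|\cdot\|_1$. So, with enough bits, the optimum $\hat\nu_h(Z)$ is within $\eta=\delta/(8N)$ of $\nu_h(Z)$.

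*We extract a circuit.* Choose $h$ with $\hat\nu_h(\emptyset)$ largest, and start with $Z=\emptyset$. As long as some $j\notin Z$ has $\hat\nu_h(Z\cup\{j\})\ge\hat\nu_h(Z)-2\eta$, add it to $Z$. At the end,
$$\nu_h(Z)\ge\delta-2\eta-4N\eta>0.$$
A circuit attaining $\nu_h(Z)$ has no zero outside $Z$, or the loop would continue. It therefore spans $U_h(Z)$, and the elimination keeps exactly one row.

Let $y\in V_{-h}$ be the corresponding vector of minors, with its sign chosen so that $y_i>0$. Put $J=\{j:y_j<0\}$ and $w_j=\log(N|y_j|/y_i)$. Item 1 is clear. Item 2 holds because $x\cdot y=0$ gives $y_ix_i\le\sum_{j\in J}|y_j|x_j$. Item 3 holds because $g$ is positive on the scaled vector, so $2^{hp_i}y_i>4N\,2^{hp_j}|y_j|$ for $j\in J$. ∎

### 3.4. The algorithm

Lemma 8 needs a fixed list of marks, whereas Lemma 9 keeps producing new weights. We round these weights to marks, even though this may make a clause false. A false clause will turn out to carry information about the unknown solution.

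*Proof of Theorem 4.* The machine keeps a set of *anchors*, initially $\{\log N\}$, and a set of *rulers*, initially empty. It works in phases. The marks of a phase are the numbers
$$\alpha+1\qquad\text{and}\qquad\alpha+k\rho/8\quad(k\in\mathbb Z,\ |k|\le16),$$
where $\alpha$ is an anchor and $\rho$ is a ruler.

A phase runs the algorithm of Lemma 8. Its procedure obtains a clause from Lemma 9 and rounds each weight $w$ to a mark $\hat w$. Let $\alpha$ be an anchor nearest to $w$, and let $d=|w-\alpha|$.

- (a) If $d\le1$, put $\hat w=\alpha+1$. Then $w\le\hat w\le w+2$.
- (b) If $d>1$ and some ruler satisfies $d/2<\rho<2d$, let $\hat w$ be the largest mark $\alpha+k\rho/8\le w$. Then $w-d/4<\hat w\le w$.
- (c) Otherwise add $d$ to the rulers and abandon the phase.

By Lemma 9(3), $hp$ violates the rounded clause, as Lemma 8 requires. A phase that is not abandoned ends with a side $h$ and a refutation made of at most $N$ rounded clauses. It *votes* for $-h$, and it adds the unrounded weights of these clauses to the anchors. After $2N^2P(N)+1$ votes, the machine outputs the majority.

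Rulers exceed $1$, have the form considered in Lemma 5, and differ pairwise by a factor of at least $2$. So there are at most $P(N)$ rulers and at most $P(N)$ abandoned phases. Each vote adds at most $N^2$ anchors. Thus there are polynomially many marks, each involving a bounded number of minors with bounded coefficients. The running time is polynomial.

For correctness, let $h^*$ be the true side. Fix a nonnegative circuit $x$ of $V_{h^*}$ with $x_N>0$ whose nonzero entries are minors, and put $u=\log x$. For $i,j$ in the support of $x$, let $\Delta_{ij}$ be the distance from $u_i-u_j$ to the current set of anchors. It never increases, and it has the form considered in Lemma 5.

Suppose a vote is wrong. Its refutation is then filed under $h^*$, so $u$ violates one of the rounded clauses, say at $i$. By Lemma 9(2), $u$ satisfies the unrounded clause. Hence there is a $j$ such that $u_i$ and $u_j$ are finite and
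$$\hat w_j<u_i-u_j\le w_j .$$
So $w_j$ was rounded by rule (b), and $|u_i-u_j-w_j|<d/4$. Before the vote, $w_j$ was at distance $d$ from the anchors, so $\Delta_{ij}>3d/4>3/4$. After the vote, $w_j$ is an anchor, so $\Delta_{ij}<d/4$.

Every wrong vote therefore divides some $\Delta_{ij}>3/4$ by at least $3$. By Lemma 5, this happens at most $P(N)$ times for each pair $(i,j)$. At most $N^2P(N)$ votes are wrong, and the majority is $h^*$. ∎

## 4. Probabilistic team semantics and additive fixed-point logic

### 4.1. Probabilistic team semantics

Formulae of $\mathrm{FO}(\approx)$ are built from first-order literals and atoms $\vec x\approx\vec y$ by $\wedge,\vee,\exists,\forall$. We assume that no variable is quantified twice, and we use the weighted form of the semantics from [16, Section 4.1].

**Definition 10.** A *team* $\mathbb X$ gives a nonnegative weight to each assignment of a fixed set of variables. It satisfies

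- a literal, if every assignment of positive weight does;
- $\vec x\approx\vec y$, if the events $\vec x=\vec a$ and $\vec y=\vec a$ have equal weight for every $\vec a$;
- $\psi\wedge\psi'$, if it satisfies both;
- $\psi\vee\psi'$, if it is the sum of a team satisfying $\psi$ and a team satisfying $\psi'$;
- $\exists x\psi$, if $\psi$ holds after the weight of each assignment is divided in some way among its extensions to $x$;
- $\forall x\psi$, if $\psi$ holds after this weight is divided evenly.

A sentence is true if it is satisfied by the team that gives weight $1$ to the empty assignment.

A team satisfies a first-order formula exactly if all its assignments of positive weight do [16].

### 4.2. Expressivity of probabilistic inclusion logic

**Theorem 11.** *A class of finite structures is definable by a sentence of $\mathrm{FO}(\approx)$ if and only if it is definable by a program of $\mathrm{FP}[+,\mathrm{SUM}]$.*

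The two directions are Lemmas 13 and 14. Both use the description of $\mathrm{FO}(\approx)$ by linear systems, which we first put into a convenient form.

A *first-order system* has finitely many unknown functions $z\colon A^k\to[0,1]$ and finitely many constraints $\forall\vec x\,(\ell\le\ell')$. Each side is a finite sum of expressions $\sum_{\vec w:\chi}z(\vec v)$ and $\sum_{\vec w:\chi}1$, where $\chi(\vec x,\vec w)$ is first-order and $\vec v$ consists of variables from $\vec x\vec w$. Such systems can express equations, negative coefficients, and unknowns in $[-1,1]$. They can also multiply by a fixed power of $n$, by summing over dummy variables.

The following lemma is essentially the characterisation of [16], restricted to sentences.

**Lemma 12.** *For a class of structures, the following are equivalent.*

1. *It is definable by a sentence of $\mathrm{FO}(\approx)$.*
2. *It consists of the structures on which some fixed first-order system is solvable.*
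3. *There are $r\ge2$ and first-order formulae $\kappa(\vec y)$ and $\chi^\pm(\vec x,\vec y,\vec w)$ such that it consists of the structures that have a function $z\colon A^r\to[0,1]$ with*
$$z(\vec y)=1\ \text{ whenever }\kappa(\vec y),\qquad\sum_{\vec y\in A^r}\alpha(\vec x,\vec y)z(\vec y)\le0\ \text{ for all }\vec x\in A^r.\tag{3}$$
*Here $\alpha(\vec x,\vec y)=\#\{\vec w:\chi^+\}-\#\{\vec w:\chi^-\}$.*

*Proof.* (1⇒2) Take one unknown team for each occurrence of a subformula. Every item of Definition 10 is a linear constraint of the permitted form, and all weights lie in $[0,1]$.

(2⇒3) Replace the constant $1$ with a new unknown, to be fixed by $\kappa$. Given two distinct elements $c,d$, a finite disjoint union of powers of $A$ embeds definably into a single power. Use such embeddings to index the unknowns, the constraints and the summands. To remove the parameters, take a separate copy of the system for each pair $c\ne d$, storing the pair in the first two coordinates of $\vec x$ and $\vec y$.

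(3⇒1) Consider the sentence
$$\forall\vec y\,\exists u\exists v\,\forall\vec x\,\forall\vec w\,\exists e\exists e'\Big((\kappa\to u=v)\wedge(u=v\wedge\chi^+\to e=x_1)\wedge(e'=x_1\to u=v\wedge\chi^-)\wedge\vec xe\approx\vec xe'\Big).$$
Let $z(\vec y)$ be the conditional probability of $u=v$ given $\vec y$. Any function into $[0,1]$ can arise, and the first conjunct says that $z=1$ on $\kappa$.

Fix a value of $\vec x$. The events $u=v\wedge\chi^\pm$ have weights $\sum_{\vec y}\#\{\vec w:\chi^\pm\}\,z(\vec y)$, up to a common positive factor. The last three conjuncts force the first weight to be at most the second. Conversely, if this inequality holds, put $e=x_1$ on the first event and $e'=x_1$ on a part of the second event of equal weight. Elsewhere give both variables one fixed value other than $x_1$. ∎

### 4.3. From probabilistic team semantics to fixed-point logic

We shrink system (3) by colour refinement, as in [13], and order the colours, as in [22]. We then run the machine of Theorem 4 on the result.

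**Lemma 13.** *Solvability of (3) is definable in $\mathrm{FP}[+,\mathrm{SUM}]$.*

*Proof.* The first part of the program builds a relation $\prec$ that linearly orders the classes of a partition of $A^r$. Initially there is a single class. The *signature* of $\vec x$ lists the truth values of $\kappa(\vec x)$ and $x_1=x_2$, followed by the numbers
$$\sum_{\vec y\in Q}\alpha(\vec x,\vec y)\quad\text{and}\quad\sum_{\vec y\in Q}\alpha(\vec y,\vec x)$$
for each current class $Q$ in order. The rule adds $\vec x\prec\vec x'$ if the two tuples lie in the same class and the signature of $\vec x$ is lexicographically smaller. It is expressible with $\mathrm{SUM}$ terms. When the relation is stable, signatures are constant on classes, and the number $t$ of classes is at least $2$.

For classes $Q',Q$ put $c_{Q'Q}=\sum_{\vec x\in Q',\,\vec y\in Q}\alpha(\vec x,\vec y)$. Then (3) is solvable if and only if the following system is:
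$$0\le z_Q\le1,\qquad z_Q=1\text{ if }\kappa\text{ holds on }Q,\qquad\sum_Qc_{Q'Q}z_Q\le0\text{ for all }Q'.\tag{4}$$
Indeed, in the block $Q'\times Q$ every row of $\alpha$ sums to $c_{Q'Q}/|Q'|$ and every column sums to $c_{Q'Q}/|Q|$. The row sums show that a solution of (4), extended to be constant on classes, solves (3). The column sums show that the class averages of a solution of (3) solve (4).

By Theorem 4, a scalar machine with real inputs $c_{Q'Q}$ decides (4) within $t^k$ steps, for a constant $k$. The second part of the program simulates this machine. Lexicographically ordered $k$-tuples of classes serve as times, tape positions and register indices. Tapes, heads and states are stored in time-stamped relations, as in the proof of the Immerman–Vardi theorem. Each step of the machine is one step of the program and adds a new time stamp.

Identify a register index $a$ with the nonempty set of tuples of elements that represent it. A function $F$ stores the registers, with the invariant that $F(\vec x)=\lambda r_a$ for $\vec x\in a$. The factor $\lambda>0$ is common to all registers and may change at each step. Sign tests are then immediate. The instruction $r_a:=r_b\pm r_c$ is simulated by
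$$F(\vec x)\leftarrow\mathrm{SUM}_{\vec y\in b}\,\mathrm{SUM}_{\vec y'\in c}\big(\text{if }\vec x\in a\text{ then }F(\vec y)\pm F(\vec y')\text{ else }F(\vec x)\big),$$
which multiplies $\lambda$ by $|b||c|$. The instruction $r_a:=c_{Q'Q}\,r_b$ is simulated by
$$F(\vec x)\leftarrow\mathrm{SUM}_{\vec y\in b}\big(\text{if }\vec x\in a\text{ then }c_{Q'Q}\cdot F(\vec y)\text{ else }F(\vec x)\big).$$
The product in this rule is an additive term. Since $c_{Q'Q}$ is the difference of the sizes of two definable sets, we sum $F(\vec y)$ over each set and subtract. The output sentence says that the machine has accepted. ∎

### 4.4. From fixed-point logic to probabilistic team semantics

Linear simulations of circuits, as in [3], assume that the gates are given in advance. Here the system must generate its own time steps, and it must compare integers of exponential size. We name each state by the tuples that first appear in it. For each comparison we use two weighted copies of the computation, in the manner of disjunctive programming.

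**Lemma 14.** *Acceptance by a program of $\mathrm{FP}[+,\mathrm{SUM}]$ is equivalent to solvability of a first-order system.*

*Proof.* Write $\phi\,?\,\theta$ for the term that equals $\theta$ if $\phi$ holds and $0$ otherwise. A guarded sum is an unguarded sum of such terms. All values are integers, so every non-atomic formula can be rewritten as a *test* $\theta\ge1$. For $\neg\phi$, $\phi\wedge\psi$, $\exists x\phi$ and $\theta\le\theta'$ use, respectively, the terms
$$1-(\phi\,?\,1),\qquad\phi\,?\,(\psi\,?\,1),\qquad\mathrm{SUM}_x(\phi\,?\,1),\qquad\theta'-\theta+1 .$$
Apply this rewriting to the terms $1$, $F(\vec x)$ and $\theta_F$, and to the formulae
$$\mathrm{next}_R=R(\vec x)\vee\phi_R,\qquad\mathrm{new}_R=\neg R(\vec x)\wedge\phi_R,\qquad\mathrm{reject}=\neg\omega\wedge\bigwedge_R\neg\exists\vec x\,\mathrm{new}_R.$$
An *instance* is a subexpression of one of these, with elements substituted for its free variables.

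Let $S_0,\dots,S_T$ be the states of the run, with $S_T$ final. Choose a fixed power $M$ of $n$ such that, whenever all functions are bounded by $\beta\ge1$ in absolute value, all term instances are bounded by $M\beta$. Then all term instances in $S_j$ are bounded by $M^{j+1}$.

A *name* is either the symbol $*$ or a fact $R(\vec c)$, where $R$ is a new relation symbol. The symbol $*$ names $S_0$, and a fact names the first state in which it holds, if there is one. Every state has a name.

The unknowns are:

- $\mathrm{on}(a)\in[0,1]$, for each name $a$;
- $\mathrm{bit}(a,\phi)\in[0,1]$, for each name $a$ and formula instance $\phi$;
- $\mathrm{val}_s(a,\theta)\in[-1,1]$, for each name $a$, term instance $\theta$, and *seed* $s$.

A seed is a triple $(b,\psi,\pm)$, where $b$ is a name and $\psi$ is a test instance. Its *mass* $|s|$ is $\mathrm{bit}(b,\psi)$ for the sign $+$, and $1-\mathrm{bit}(b,\psi)$ for the sign $-$. If $a$ names $S_j$, the intended values are
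$$\mathrm{on}(a)=1,\qquad\mathrm{bit}(a,\phi)=\text{the truth value of }\phi\text{ in }S_j,\qquad\mathrm{val}_s(a,\theta)=|s|\,\theta^{S_j}/M^{j+1}.\tag{5}$$
If $a$ names no state, they are all zero.

We use conditional constraints "if $g_1,\dots,g_k$ then $\ell\le0$", where each $g_i$ is an unknown in $[0,1]$ or one minus such an unknown. This stands for $\ell\le M'\sum_i(1-g_i)$, where $M'$ is a fixed power of $n$ that bounds $\ell$. It imposes $\ell\le0$ if all $g_i$ equal $1$, and it holds automatically if some $g_i$ equals $0$. The constraints are as follows, for all names, instances and seeds.

*Start.* We require $\mathrm{on}(*)=1$, $\mathrm{bit}(*,R(\vec c))=0$ for new relation symbols $R$, $\mathrm{val}_s(*,F(\vec c))=0$, and $M\,\mathrm{val}_s(*,1)=|s|$.

*Evaluation.* If $\mathrm{on}(a)$, then:

- the bits of input atoms and equalities are their truth values;
- $\mathrm{val}_s(a,\cdot)$ respects $0$, $+$, $-$ and unguarded sums;
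- $\mathrm{val}_s(a,\phi\,?\,\theta)$ equals $\mathrm{val}_s(a,\theta)$ if $\mathrm{bit}(a,\phi)$, and equals $0$ if $1-\mathrm{bit}(a,\phi)$;
- for each test instance $\psi=(\theta\ge1)$,
$$\mathrm{val}_{(a,\psi,+)}(a,\theta)\ge\mathrm{val}_{(a,\psi,+)}(a,1),\qquad\mathrm{val}_{(a,\psi,-)}(a,\theta)\le0.\tag{6}$$

*Step.* Let $b$ be the fact $R(\vec c)$. If $\mathrm{on}(a)$ and $\mathrm{bit}(a,\mathrm{new}_R(\vec c))$, then $\mathrm{on}(b)=1$ and, for all new relation symbols $R'$, function symbols $F$ and tuples $\vec d$,
$$\mathrm{bit}(b,R'(\vec d))=\mathrm{bit}(a,\mathrm{next}_{R'}(\vec d)),$$
$$M\,\mathrm{val}_s(b,F(\vec d))=\mathrm{val}_s(a,\theta_F(\vec d)),\qquad M\,\mathrm{val}_s(b,1)=\mathrm{val}_s(a,1).$$

*Acceptance.* If $\mathrm{on}(a)$, then $\mathrm{bit}(a,\mathrm{reject})=0$.

Names, instances and seeds range over finite unions of powers of $A$, so this is a first-order system. If the program accepts, the intended values solve it.

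Conversely, take any solution. We show that (5) holds whenever $a$ names $S_j$, where $|s|$ now denotes the mass of $s$ in the given solution. We argue by induction on $j$, and for fixed $j$ by induction on expressions.

For $\mathrm{on}(a)$, the new relations, the functions and the constant $1$, use Start if $j=0$. If $j>0$, use Step with a name of $S_{j-1}$. The Evaluation constraints then settle every case except tests directly. For a test $\psi=(\theta\ge1)$, put $\beta=\mathrm{bit}(a,\psi)$. By the induction hypothesis, (6) says
$$\beta\,(\theta^{S_j}-1)\ge0,\qquad(1-\beta)\,\theta^{S_j}\le0.$$
Since $\theta^{S_j}$ is an integer, $\beta$ is the truth value of $\psi$. Finally, Acceptance at a name of $S_T$ shows that $\omega$ holds in $S_T$. ∎

Lemmas 12, 13 and 14 prove Theorem 11.

## 5. Consequences and limits

**Corollary 15.** *Sentences of $\mathrm{FO}(\approx)$ are closed under complementation on finite structures. Moreover, $\mathrm{FO}(\subseteq)<\mathrm{FO}(\approx)<\mathrm{FPC}$ for sentences.*

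*Proof.* To complement a program, negate its output sentence. The two inclusions follow from [16] and [2]. The first is strict because a program can compare the sizes of two unary relations, which $\mathrm{LFP}$ cannot. The second is strict by the next proposition. ∎

Let $\mathfrak A(t,x,y)$ be the disjoint union of a linear order with $t$ elements and two unary relations of sizes $x$ and $y$. With multiplication, a program could test $x\ge y^{2^t}$ by squaring once for each element of the order.

**Proposition 16.** *No sentence of $\mathrm{FO}(\approx)$ expresses $x\ge y^{2^t}$ on the structures $\mathfrak A(t,x,y)$. No sentence expresses that a pure set has even size.*

*Proof.* By Theorem 11 it suffices to consider a program. Fix $t$, and let $x,y$ exceed the number of its variables. All states are invariant under automorphisms. The number of orbits of the relevant tuples is polynomial in $t$ and independent of $x,y$, and it bounds the number of steps.

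A sum over one variable is a linear combination of values on orbits, with coefficients $0$, $1$, $x-i$ or $y-i$. So every term value is a polynomial in $x,y$, determined by the outcomes of earlier comparisons, whose degree is bounded polynomially in $t$. Only finitely many polynomials can be compared with zero for this $t$.

For large $t$ their degrees are less than $D=2^t$. For large $y$, each of them then has the same sign at $(y^D,y)$ as at $(y^D-1,y)$. The program does not distinguish these two structures. On pure sets the same argument gives finitely many polynomials in $n$, and their signs are eventually constant. ∎

A program can also read a probabilistic team as an input function. Team properties definable in $\mathrm{FO}(\approx)$ are closed and convex on each structure. One might hope that Theorem 11 extends to open formulae under these two conditions. It does not.

**Proposition 17.** *On ordered structures, there is a closed convex property of probabilistic teams that is definable by a program but not by a formula of $\mathrm{FO}(\approx)$.*

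*Proof.* Consider the teams $\mathbb X$ on pairs $x<y$ for which $\frac n2\mathbb X$ lies in the perfect matching polytope of $K_n$. The algorithm of Padberg and Rao [23] tests this with polynomially many additions, subtractions and comparisons of weights. A program can simulate it as in Lemma 13.

For an open formula, the system in the proof of Lemma 12 (1⇒2) is an extended formulation of polynomial size for the set of teams satisfying the formula. By Rothvoss [25], the perfect matching polytope has no such formulation. ∎

## 6. Conclusion

The table gives the expressive power of sentences on all finite structures. The result of this paper is marked with an asterisk.

| Team logic | Equivalent logic |
|---|---|
| $\mathrm{FO}(\subseteq)$ | least fixed-point logic [10] |
| $\mathrm{FO}(\approx)$ | additive fixed-point logic (\*) |
| $\mathrm{FO}(\approx)$ with dependence atoms | additive existential second-order logic, that is, $\mathsf{NP}$ [16] |

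The exponent in Theorem 4 is very large, and we have not tried to reduce it. For open formulae, Proposition 17 rules out equivalence, but one inclusion remains open: is every formula of $\mathrm{FO}(\approx)$ equivalent to an additive program that reads the team? Our algorithm does not give this, because it would multiply by the weights of the team.

## References

1. M. Akian, S. Gaubert, A. Guterman. Tropical polyhedra are equivalent to mean payoff games. *Int. J. Algebra Comput.* 22, 2012.
2. M. Anderson, A. Dawar, B. Holm. Solving linear programs without breaking abstractions. *J. ACM* 62, 2015.
3. A. Atserias, A. Dawar, J. Ochremiak. On the power of symmetric linear programs. *J. ACM* 68, 2021.
4. A. Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. *Math. Oper. Res.* 19, 1994.
5. S. Chubanov. A polynomial projection algorithm for linear feasibility problems. *Math. Program.* 153, 2015.
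6. K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.
7. A. Durand, M. Hannula, J. Kontinen, A. Meier, J. Virtema. Probabilistic team semantics. *FoIKS*, 2018.
8. *Explicit strongly polynomial bounds for mean-payoff and parity games.* arXiv:2612.09645, 2026.
9. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
10. P. Galliani, L. Hella. Inclusion logic and fixed point logic. *CSL*, 2013.
11. E. Grädel, M. Grohe, B. Pago, W. Pakusa. A finite-model-theoretic view on propositional proof complexity. *Log. Methods Comput. Sci.* 15, 2019.
12. E. Grädel, Y. Gurevich. Metafinite model theory. *Inf. Comput.* 140, 1998.
13. M. Grohe, K. Kersting, M. Mladenov, E. Selman. Dimension reduction via colour refinement. *ESA*, 2014.
14. M. Grohe, C. Standke, J. Steegmans, J. Van den Bussche. Recursive querying of neural networks via weighted structures. arXiv:2601.03201, 2026.
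15. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
16. M. Hannula, J. Virtema. Tractability frontiers in probabilistic team semantics and existential second-order logic over the reals. *Ann. Pure Appl. Logic* 173, 2022. arXiv:2012.12830.
17. P. Koiran. A weak version of the Blum, Shub, and Smale model. *J. Comput. Syst. Sci.* 54, 1997.
18. Y. Li, J. Tang, C. Fang. Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. arXiv:2612.15390, 2026.
19. M. Mahajan, V. Vinay. Determinant: combinatorics, algorithms, and complexity. *Chicago J. Theor. Comput. Sci.*, 1997.
20. K. Murota. *Discrete Convex Analysis.* SIAM, 2003.
21. OpenAI. Preprint giving a strongly polynomial algorithm for linear programming, 2026. Cited after [8, 18].
22. M. Otto. *Bounded Variable Logics and Counting.* Springer, 1997.
23. M. Padberg, M. Rao. Odd minimum cut-sets and $b$-matchings. *Math. Oper. Res.* 7, 1982.
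24. T. Radzik. Newton's method for fractional combinatorial optimization. *FOCS*, 1992.
25. T. Rothvoss. The matching polytope has exponential extension complexity. *J. ACM* 64, 2017.
26. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
27. A. Soleymani, G. Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122, 2026.

## Appendix A. The price search

We prove Theorem 6. The design, with experts who bet their wealth at a common price and reinvest it in recursive calls, is that of [21] as described in [8, 18]. We work out the details for our special case, with generous constants. The reweighting in the analysis is of the kind used by Clarkson [6].

Assume $H\ge1$. Put $q=80$, $C=16\cdot9^q$, $Y=4C+8$ and $r=32Y+1$. Let $D$ be the least positive odd integer with $(3/2)^D>N$.

**Experts.** An *active expert* is a tuple $e=(h;i_1,\dots,i_q;b_1,\dots,b_q)$ with $h=\pm1$, $i_k\in[N]$ and $b_k\in\mathbb Z$. Put
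$$\varphi_e(p)=\max\big(0,\max_k(b_k-hp_{i_k})\big).$$
A *dormant expert* is a pair $f=(i_0,e)$ with $i_0\in[N]$. For $p\in\mathbb Z^N$, let $f^p$ be the active expert obtained from $e$ by adding $hp_{i_0}$ to every $b_k$. A *wealth* is a nonnegative rational function on experts with finite support.

**The algorithm.** A call at depth $d$ receives a wealth $w$ and integer *pivots* $p^1,\dots,p^d$. It returns an integer vector $x$ and a positive function $\mu$ on experts. Medians are taken coordinatewise, and $\xi(y)$ denotes the answer to the query $y$.

At depth $D$, let $y$ be the median of the pivots and $y'=y+\frac12\xi(y)$. Return $x=y'+\frac12\xi(y')$ and $\mu\equiv1$.

At depth $d<D$, perform $r$ rounds of the following steps.

1. Find an integer vector $p$ that minimises $\Phi(p)=\sum_{e\text{ active}}w(e)\varphi_e(p)$ over $\mathbb R^N$.
2. Obtain $w'$ from $w$ by adding $w(f)$ to the wealth of $f^p$, for every dormant $f$. Make a call with $w'$ and $p^1,\dots,p^d,p$. Let it return $x'$ and $\mu'$.
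3. Put $g(e)=2\big(\varphi_e(p)-\varphi_e(p+\frac12\operatorname{sgn}(x'-p))\big)\in\{-1,0,1\}$. For active $e$ and dormant $f$, define
$$m(e)=0.99+\frac{g(e)}4+\frac{\mu'(e)}{100},\qquad m(f)=0.98+\frac{\mu'(f)+\mu'(f^p)}{100}.$$
Replace $w$ with $wm$.

Return the median of the vectors $x'$ and the product of the functions $m$.

The root call has wealth $1$ on each expert with all $|b_k|\le2H$, and $0$ elsewhere. Let $W$ be its total wealth. The root performs $r_0$ rounds instead of $r$, where $r_0$ is an odd integer with $64\ln W<r_0=O(\log W)$.

**Conservation.** Every call satisfies $\sum w\mu\le\sum w$ for its initial wealth $w$. This follows by induction on the recursion. In each round, $\sum wg\le0$ by the choice of $p$. Moreover, $\sum w'\mu'\le\s\!um w'$, and $\sum w'$ counts active wealth once and dormant wealth twice. Hence $\sum wm\le\sum w$.

**Correctness.** Fix a hypothesis $(h,S,a)$ that is consistent with all answers, and put $\sigma_p(i)=a_i-hp_i$ for $i\in S$. For $\vec\imath\in S^q$ and $t\in\mathbb Z$, let $e(\vec\imath,t)$ be the active expert with $b_k=a_{i_k}-t$. Let $f(i_0,\vec\imath)=(i_0,e(\vec\imath,a_{i_0}))$. Then
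$$\varphi_{e(\vec\imath,t)}(p)=\max\big(0,\max_k\sigma_p(i_k)-t\big),\qquad f(i_0,\vec\imath)^p=e(\vec\imath,\sigma_p(i_0)).$$

Let $\varrho$ be a distribution on $S$. The pair $(\varrho,t)$ is *admissible* for a call at depth $d$ if, for all $i\in S$,
$$\varrho(i)\ge\frac{9^{v(i)}}{2^dN},\qquad\text{where }v(i)=\#\{j\le d:\sigma_{p^j}(i)>t\}.$$
For a positive function $\mu$ on experts, put
$$\Gamma_{\varrho,t}(\mu)=\mathbb E\ln\mu(e(\vec\imath,t))+\mathbb E\ln\mu(f(i_0,\vec\imath)),$$
where all indices are drawn independently from $\varrho$.

**Claim.** *Let $(\varrho,t)$ be admissible for a call that returns $x$ and $\mu$. Then either $\max\sigma_x<t$, or the call has depth less than $D$ and $\Gamma_{\varrho,t}(\mu)\ge r'/32$, where $r'$ is its number of rounds.*

*Proof.* At depth $D$, the inequality $\varrho(i)\le1$ forces $v(i)<D/2$. So $\max\sigma_y\le t$ at the median $y$. Consistency gives $\max\sigma_{y'}\le t-\frac12$, and then $\max\sigma_x\le t-1$.

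At smaller depth we use induction. Call a round *good* if $\max\sigma_{x'}<t$. In a good round, the half step in step 3 lowers every value $\sigma_p(i)\ge t$, and the other values stay below $t$. Hence $g(e(\vec\imath,t))\ge0$, and
$$\Gamma_{\varrho,t}(m)\ge\ln0.99+\ln0.98>-\tfrac1{32}.$$
We show below that every other round has $\Gamma_{\varrho,t}(m)\ge\frac18$. This proves the claim. If most rounds are good, the median satisfies $\max\sigma_x<t$. Otherwise $\Gamma_{\varrho,t}(\mu)\ge\frac{r'}2(\frac18-\frac1{32})\ge\frac{r'}{32}$.

Consider a round that is not good. Let $t^*\ge t$ be the least integer with $\varrho\{\sigma_p>t^*\}\le\frac18$. Obtain $\varrho'$ by multiplying $\varrho$ by $9$ on this set and normalising. The normalising constant lies in $[1,2]$. So $\varrho'\le9\varrho$, and $(\varrho',t')$ is admissible for the recursive call for every $t'\ge t^*$.

Put $\psi=\ln(2m)$. Then $\psi\ge0$ and $\psi\ge\ln\mu'-4$ everywhere, and $\psi(f)\ge\ln\mu'(f^p)-4$ for dormant $f$. In Cases 1 and 3 we show that $\Gamma_{\varrho,t}(2m)\ge2$, which gives $\Gamma_{\varrho,t}(m)\ge2-2\ln2>\frac18$.

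*Case 1: $t^*=t$.* By induction, $\Gamma_{\varrho',t}(\mu')\ge r/32\ge Y$. Since $\psi\ge0$ and $\varrho'\le9\varrho$,
$$\Gamma_{\varrho,t}(2m)\ge9^{-q-1}(Y-8)\ge2.$$

In the remaining cases $t^*>t$, so $\varrho\{\sigma_p\ge t^*\}>\frac18$. Let $Q$ be the set of those $i$ with $\sigma_p(i)\ge t^*$ and $\varrho\{\sigma_p\ge\sigma_p(i)\}\ge\frac1{16}$. The second condition excludes mass less than $\frac1{16}$, so $\varrho(Q)\ge\frac1{16}$.

*Case 2: $\max\sigma_{x'}<\sigma_p(i_0)$ for some $i_0\in Q$.* The half step lowers every value $\sigma_p(i)\ge\sigma_p(i_0)$, and $\sigma_p(i_0)>t$. With probability at least $1-(15/16)^q>0.99$, the tuple $\vec\imath$ contains such an $i$, and then $g(e(\vec\imath,t))=1$. Hence
$$\Gamma_{\varrho,t}(m)\ge0.99\ln1.24+0.01\ln0.74+\ln0.98>\tfrac18.$$

*Case 3: otherwise.* By induction, $\Gamma_{\varrho',\sigma_p(i_0)}(\mu')\ge Y$ for every $i_0\in Q$. Averaging over $Q$ gives
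$$\mathbb E_1\ln\mu'(f^p)+\mathbb E_2\ln\mu'(f)\ge Y,\qquad f=f(i_0,\vec\imath).$$
In $\mathbb E_1$, the index $i_0$ is drawn from $\varrho$ conditioned on $Q$, and the other indices from $\varrho'$. In $\mathbb E_2$, all indices are drawn from $\varrho'$. Both laws are at most $C$ times the product law $\varrho^{q+1}$. Therefore $2C\,\Gamma_{\varrho,t}(2m)\ge Y-8=4C$. ∎

At the root, the uniform distribution on $S$ and $t=1$ form an admissible pair. All experts occurring in $\Gamma_{\varrho,1}$ start with wealth $1$, so conservation gives $\Gamma_{\varrho,1}(\mu)\le2\ln W<r_0/32$. By the claim, $\max\sigma_x\le0$, as Theorem 6 asserts.

**Running time.** The recursion tree has $r_0r^{D-1}$ leaves, a polynomial number. In step 1, clipping $p$ to the range $[-K,K]$, where $K$ bounds all $|b_k|$ in the support of $w$, does not increase $\Phi$. So at depth $d$ we can keep pivots and supports bounded by $2H(d+1)$.

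For fixed $h$ and indices, we store $w$, $m$ and $\mu$ as functions of $b\in\mathbb Z^q$. They are constant on the cells of an arrangement of hyperplanes $b_k=c$ and $b_k-b_l=c$. For a function $\mu$ returned $j$ levels above the leaves, the number of hyperplanes and the bit length of the values are $O((2r)^j)$, with an additional factor $r_0$ at the root. This is polynomial because $j=O(\log N)$. Every wealth is a sum of at most $1+DN$ products, each consisting of polynomially many shifted functions $m$ and a shifted initial wealth. As $q$ is constant, these representations have polynomial size.

The value $\Phi(p)$ is a sum of affine functions over the integer points of polynomially many polytopes of fixed dimension. It is computable in polynomial time [4]. Each $\varphi_e$ is $L^\natural$-convex, and hence so is $\Phi$. An integer minimiser in the box can therefore be found in polynomial time [20, Sections 7.3 and 10.3]. It also minimises over $\mathbb R^N$, because
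$$\varphi_e(p)=\int_0^1\varphi_e(\lfloor p+\theta\mathbf 1\rfloor)\,d\theta$$
for all real $p$. This completes the proof of Theorem 6. ∎
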